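\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bG}{{\bf G}}

\begin{document}

\title{\large\bf Disordered stealthy ground states up to the crystalline limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A system of scatterers is stealthy if its structure factor vanishes below some
wave number $K$. Counting degrees of freedom suggests that it can be disordered
only while the stealthiness parameter $\chi$ is below $1/2$, or below
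$(d+1)/2d$ if the scattering strengths may vary. We prove that the second
prediction fails. Every periodic configuration in $\R^d$ can be deformed, with
arbitrarily small strain, polydispersity and loss of $K$, into an exactly
stealthy state that is mixing of all orders and has a smooth structure factor.
The same holds for two-phase media. Disorder thus persists up to
$\chi=0.906\ldots$ in two dimensions and $\chi=0.987\ldots$ in three. In
dimensions 8 and 24 the result is sharp: mixing polydisperse states exist
precisely for $\chi<4.058\ldots$ and $\chi<674.4\ldots$, the values of the
$E_8$ and Leech lattices.
\end{abstract}
\maketitle

A perfect crystal does not scatter waves that are long compared with its
period. How closely a disordered arrangement of matter can imitate this
transparency is a basic question of diffraction theory, with applications to
optical materials \cite{FTS,LPC}. Arrangements without Fourier components in
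$0<|\bk|<K$ are called stealthy. They are ground states of all pair potentials
whose Fourier transform is nonnegative and confined to $|\bk|<K$
\cite{FPSS,UST,Suto}. Their quality is measured by $\chi$, one half of the
number of real constraints per particle coordinate. Simulations of identical
particles in two and three dimensions find disorder for $\chi<1/2$, where the
unknowns outnumber the equations, and order beyond \cite{UST,TZS,MST}. Giving
each particle an adjustable scattering strength, or charge, moves this balance
to $\chi=(d+1)/2d$. The exact solutions known past the balance have long-range
translational order. They include lattices, their unions \cite{Suto}, and
stacks of sliding crystalline layers \cite{ZST}; see \cite{Bj} for the relation
of stealthy processes to lattice dynamics. Recently Cohen, Cohn and Viazovska
proved that the $E_8$ and Leech lattices are the stealthiest point processes in
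their dimensions \cite{CCV}, and periodic configurations surpassing all known
lattices were found in dimensions 10--12 and 20 \cite{CCV,Park}. How far
disordered systems must stay below these crystalline values has remained open.
Here we answer this question for particles whose charges may differ, however
slightly, and for two-phase media: they come arbitrarily close to every
crystal. By disorder we mean mixing of all orders together with a smooth
structure factor, so that no Bragg peak survives. We know of no earlier mixing
example past the balance. Our states are not isotropic, and we do not settle
the question for strictly identical point particles.

{\em Definitions and notations.---}
We write $\hat f(\bk)=\int f(\bx)e^{-i\bk\cdot\bx}\dd\bx$. A {\em
configuration} is a locally finite set $X\subset\R^d$ with charges $w_\bx>0$.
It is identified with the measure $\mu=\sum_{\bx\in X}w_\bx\delta_\bx$, and
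$\mu(f)=\int f\dd\mu$. It is a {\em ground state configuration} (GSC) of an
even pair potential $\varphi$ if no displacement of finitely many particles,
each keeping its charge, lowers the energy
$\frac12\sum_{\bx\neq\bx'}w_\bx w_{\bx'}\varphi(\bx-\bx')$. Only the change of
this formal sum is needed.

A {\em state} of density $\rho\in(0,\infty)$ is a translation invariant
probability law on configurations such that, for the unit cube $Q$,
\[
\E\,\#(X\cap Q)=\E\,\mu(Q)=\rho,\qquad \E\,\mu(Q)^2<\infty .
\]
Thus the mean charge is 1. The {\em structure factor} is the even positive
measure $S$ for which
\begin{equation}\label{var}
{\rm Var}\,\mu(f)=\frac{\rho}{(2\pi)^d}\int|\hat f|^2\dd S
\end{equation}
for all Schwartz functions $f$. Equivalently \cite{DVJ}, for all Schwartz
functions $g$,
\begin{multline}\label{pair}
\E\sum_{\bx\in X\cap Q}\ \sum_{\bx'\in X}w_\bx w_{\bx'}\,g(\bx-\bx')\\
=\rho^2\hat g(\bo)+\frac{\rho}{(2\pi)^d}\int\hat g\dd S .
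\end{multline}
The state is {\em stealthy up to $K$} if $S$ vanishes on $|\bk|<K$. We then say
that it achieves
\begin{equation}\label{chi}
\chi=\frac{v_d}{2d\rho}\left(\frac{K}{2\pi}\right)^d ,
\end{equation}
where $v_d$ is the volume of the unit ball. Let $T_\by$ denote translation. The
state is {\em mixing of all orders} if, for every $r\geq2$ and all bounded
observables $F_1,\ldots,F_r$,
\begin{equation}\label{mix}
\E\prod_{l=1}^rF_l\circ T_{\by_l}\longrightarrow\prod_{l=1}^r\E F_l
\end{equation}
as all distances between the $\by_l$ tend to infinity. It is {\em mixing} if
this holds for $r=2$.

Let $B$ be a lattice with basis $\ba_1,\ldots,\ba_d$. Its reciprocal lattice
$B^*$ consists of the vectors $\bG=\sum_\alpha m_\alpha\bb_\alpha$ with
$m_\alpha\in\Z$, where $\ba_\alpha\cdot\bb_\beta=2\pi\delta_{\alpha\beta}$. A
{\em periodic configuration} $P$ is a disjoint union of translates
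$B+\bp_1,\ldots,B+\bp_J$ with unit charges. If its density is $\rho$, Poisson
summation reads
\begin{equation}\label{poisson}
\sum_{\bp\in P}g(\bp)=\rho\sum_{\bG\in B^*}s_\bG\int g(\by)e^{i\bG\cdot\by}\dd\by ,
\end{equation}
where $s_\bG=J^{-1}\sum_{l=1}^Je^{-i\bG\cdot\bp_l}$. We denote by $K_P$ the
least length of a nonzero $\bG$ with $s_\bG\neq0$, and by $\chi(P)$ the value
of (\ref{chi}) at $K=K_P$. Finally, the {\em spectrum} of a bounded function is
the support of its distributional Fourier transform.

The idea of the construction is as follows. A displacement wave surrounds each
Bragg peak with infinitely many satellites. For a sinusoidal wave they run in
both directions, and some fall into the gap. There are, however, phase factors
whose satellites run in one direction only. For $|c|<1$ and a positive integer
$m$, the function
\begin{equation}\label{blaschke}
\left(\frac{1+\bar c\,e^{-iqx}}{1+c\,e^{iqx}}\right)^m ,\qquad q>0,
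\end{equation}
has modulus one and contains no wave number below $-mq$. We choose $d$ families
of random waves of this kind, oriented so that the satellites of all peaks run
away from the origin simultaneously. Superposing them on infinitely many length
scales transfers the whole intensity of each peak to its satellites.

{\em THEOREM. Let $P$ be a periodic configuration of density $\rho$ in $\R^d$,
$d\geq1$, and let $0<K<K_P$ and $0<\eta<1$. There is a random diffeomorphism
$\Phi$ of $\R^d$ such that
\begin{equation}\label{def}
X=\Phi^{-1}(P),\qquad w_\bx=1/\det D\Phi(\bx)
\end{equation}
defines a state of density $\rho$ with properties (i)--(iv).\\
(i) In every sample $|w_\bx-1|\leq\eta$ for all $\bx$, and $\Phi$ changes every
distance by a factor between $1-\eta$ and $1+\eta$.\\
(ii) In every sample,
\begin{equation}\label{sumrule}
\sum_{\bx\in X}w_\bx f(\bx)=\rho\int f(\bx)\dd\bx
\end{equation}
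for all Schwartz functions $f$ with spectrum in $|\bk|\leq K$. The state is
stealthy up to $K$, and every sample is a GSC of every even Schwartz potential
with $\hat\varphi\geq0$ and $\hat\varphi(\bk)=0$ for $|\bk|\geq K$.\\
(iii) The state is mixing of all orders, and $S$ has an infinitely
differentiable density.\\
(iv) Let $\Omega$ be a measurable $B$-periodic set of volume fraction $\phi$
whose indicator has no Fourier component with $0<|\bG|<K_P$. Then the two-phase
medium $\Omega'=\Phi^{-1}(\Omega)$ is translation invariant in law, is mixing
of all orders and has an infinitely differentiable spectral density. In every
sample the spectrum of $1_{\Omega'}-\phi$ lies in $|\bk|>K$.\\
(v) Let $d=8$ or $24$, and put
\[
\chi_8=\frac{\pi^4}{24},\qquad \chi_{24}=\frac{2^{24}\pi^{12}}{48\cdot12!}.
\]
A mixing state achieving a given $\chi>0$ exists if and only if
$\chi<\chi_d$.}

The functions (\ref{blaschke}) are, up to a plane wave, inner functions, and in
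one dimension the charges (\ref{def}) are those of a Clark measure
\cite{Clark}. Stable polynomials and inner functions were used by Kurasov and
Sarnak \cite{KS} and by Meyer \cite{Meyer} to build crystalline measures, whose
spectrum is discrete. That long displacement waves can destroy Bragg peaks goes
back to Peierls \cite{Pei}; for perturbations with stationary increments see
also \cite{TLS}. What is new here is that they can do so, in any dimension,
while almost all of the gap stays exactly empty. The passage from
(\ref{sumrule}) to the ground state property is the argument of S\"ut\H{o}
\cite{Suto}. The upper bound in (v) is that of \cite{CCV}, with charges
included.

One cannot put $\eta=0$ in general. On the line a stealthy process of identical
particles has bounded number variance in intervals, and this excludes mixing
\cite{AGL}.

{\em Examples.---}
For a lattice, $\chi(B)=2^d\Delta/2d$, where $\Delta$ is the packing fraction
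of $B^*$. The theorem gives mixing states for all $\chi<\chi(B)$. The following
table compares this range with the count of positions and charges.
\begin{center}
\begin{tabular}{rlcc}
$d$ & \ $B$ & \ $(d+1)/2d$ \ & $\chi(B)$\\ \hline
2 & \ triangular & $3/4$ & $0.906\ldots$\\
3 & \ bcc & $2/3$ & $0.987\ldots$\\
8 & \ $E_8$ & $9/16$ & $4.058\ldots$\\
24 & \ Leech & $25/48$ & $674.4\ldots$
\end{tabular}
\end{center}
In the last line the equations outnumber the unknowns by more than a thousand
to one. Lattices with $\Delta\geq c\,d^22^{-d}$ exist for an absolute $c>0$
\cite{Kl}, so mixing states achieve values of $\chi$ growing linearly with $d$.
Since $P$ need not be a lattice, the record configurations of \cite{CCV,Park}
are covered as well.

For an example of (iv), place disjoint equal balls at the points of $P$. The
Fourier coefficients of their union contain the factor $s_\bG$, so the
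hypothesis holds. The result is a disordered, exactly stealthy packing of
grains of a single material, as nearly round and as nearly equal as we please.

We now define the deformation. Put $\bfe_\alpha=\ba_\alpha/|\ba_\alpha|$, and
for $0<\delta\leq1/2$ let $D_\alpha$ be the closed ball of radius $\delta$
about $\bfe_\alpha$. For $1\leq\alpha\leq d$ and $j\geq1$, let $h_{\alpha j}$
be a continuous complex function with $|h_{\alpha j}|\leq1/2$ and spectrum in
$D_\alpha$. Set $\vartheta_{\alpha j}=-2\arg(1+h_{\alpha j})$, with the
principal value of the argument, so that
\begin{equation}\label{phase}
e^{i\vartheta_{\alpha j}}=\frac{1+\bar h_{\alpha j}}{1+h_{\alpha j}} .
\end{equation}
For $L\geq1$ let $\ell_j=Lj(j+1)$; then $\sum_j1/\ell_j=1/L$. For $\bu$ in the
unit cell of $B$ define
\begin{equation}\label{Phi}
\Phi(\bx)=\bx+\bu+\sum_{\alpha,j}\frac{\ba_\alpha}{2\pi}
\left[\vartheta_{\alpha j}(\bx/\ell_j)-\vartheta_{\alpha j}(\bo)\right].
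\end{equation}

{\em LEMMA. Given $\lambda,\varepsilon\in(0,1)$, one can choose $\delta$ and
$L$ so that the following holds, with constants independent of $\bu$ and of the
$h_{\alpha j}$.\\
(a) $\Phi$ is a diffeomorphism of $\R^d$ with $\|D\Phi-I\|\leq\varepsilon$. All
its derivatives of positive order are bounded, and
$|\Phi(\bx)-\bx|\leq C(1+|\bx|^{1/2})$.\\
(b) For every nonzero $\bG\in B^*$, the spectrum of
$Z_\bG=e^{i\bG\cdot\Phi}$ lies in $|\bk|\geq\lambda|\bG|$.}

{\em Proof of the lemma.--- (a)}
Fix a Schwartz function $\zeta$ with $\hat\zeta=1$ on $|\bk|\leq2$. Then
$h_{\alpha j}=\zeta*h_{\alpha j}$, so each derivative of $h_{\alpha j}$ is
bounded by a constant depending only on its order and on $d$. Since
$|1+h_{\alpha j}|\geq1/2$, the same is true of $\vartheta_{\alpha j}$. The
$j$th bracket in (\ref{Phi}) is therefore $O(\min\{1,|\bx|/\ell_j\})$, and the
sum is $O(|\bx|^{1/2})$. All differentiated series converge uniformly, and
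$\|D\Phi-I\|\leq C/L$. For large $L$ this is at most $\varepsilon<1$, and the
contraction principle shows that $\Phi$ is a diffeomorphism.

{\em (b)} For a unit vector $\bn$ and $c\geq0$, let $H_\bn(c)$ be the space of
bounded continuous functions with spectrum in the half-space
$\bk\cdot\bn\geq-c$. It is closed under uniformly bounded, locally uniform
limits, because these are limits of tempered distributions. Moreover,
\begin{equation}\label{prod}
H_\bn(c)\,H_\bn(c')\subset H_\bn(c+c').
\end{equation}
To see this, multiply both factors by $\gamma(t\bx)$, where $\gamma$ is a
Schwartz function with compact spectrum and $\gamma(\bo)=1$. They become square
integrable and their spectra grow by $O(t)$. The Fourier transform of their
product is then an ordinary convolution. Letting $t\to0$ gives (\ref{prod}).

Choose $0<\tau<1$ so small that $\kappa=(1-\tau)/(1+\tau)$ exceeds $\lambda$.
Put $b=\sum_\alpha|\bb_\alpha|$, $a=\sum_\alpha|\ba_\alpha|$ and
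$\delta=\min\{1/2,\pi\tau/ab\}$. Given
$\bG=\sum m_\alpha\bb_\alpha\neq\bo$, let $\sigma_\alpha=1$ if $m_\alpha\geq0$
and $\sigma_\alpha=-1$ otherwise, and define
\[
\bv=\frac{\bG}{|\bG|}+\frac{\tau}{b}\sum_\alpha\sigma_\alpha\bb_\alpha,
\qquad \bn=\frac{\bv}{|\bv|}.
\]
We have $|\bv|\leq1+\tau<2$, $\bv\cdot\bG\geq(1-\tau)|\bG|$ and
$\sigma_\alpha\bv\cdot\ba_\alpha\geq2\pi\tau/b$. Hence
\begin{equation}\label{dir}
\bn\cdot\bG\geq\kappa|\bG|,\qquad
\sigma_\alpha\,\bn\cdot\bfe_\alpha\geq\delta\quad\mbox{for all }\alpha .
\end{equation}

Drop the indices of $h_{\alpha j}$ and $\vartheta_{\alpha j}$ for a moment.
Both $1+h$ and $1+\bar h$ have spectrum in $|\bk|\leq2$, so they belong to
$H_\bn(2)$. If $\sigma_\alpha=1$, then $\bk\cdot\bn\geq0$ on $D_\alpha$ by
(\ref{dir}). Thus $h$ and $1/(1+h)=\sum_{p\geq0}(-h)^p$ belong to $H_\bn(0)$,
and (\ref{phase}) gives $e^{i\vartheta}\in H_\bn(2)$. If $\sigma_\alpha=-1$,
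the same reasoning applies to $\bar h$, whose spectrum lies in $-D_\alpha$, and
gives $e^{-i\vartheta}\in H_\bn(2)$. As $m_\alpha$ is an integer, in both cases
$e^{im_\alpha\vartheta}\in H_\bn(2|m_\alpha|)$.

Because $\bG\cdot\ba_\alpha=2\pi m_\alpha$,
\begin{equation}\label{Z}
Z_\bG(\bx)=e^{i\bG\cdot(\bx+\bu)}\prod_{\alpha,j}
e^{im_\alpha[\vartheta_{\alpha j}(\bx/\ell_j)-\vartheta_{\alpha j}(\bo)]}.
\end{equation}
The partial products have modulus one and converge locally uniformly. By
(\ref{prod}) the infinite product belongs to $H_\bn(c)$ with
\[
c=\sum_{\alpha,j}\frac{2|m_\alpha|}{\ell_j}\leq\frac{a|\bG|}{\pi L}.
\]
On the spectrum of $Z_\bG$ we therefore have
$\bk\cdot\bn\geq(\kappa-a/\pi L)|\bG|$. It remains to take $L$ so large that
$\kappa-a/\pi L\geq\lambda$.

{\em Proof of the theorem.--- (i),(ii)}
Apply the lemma with $K/K_P<\lambda<1$ and with $\varepsilon\leq\eta$ so small
that $\|M-I\|\leq\varepsilon$ implies $|1/\det M-1|\leq\eta$. Then (i) follows
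from (a).

For a Schwartz function $f$, put $g=(f/\det D\Phi)\circ\Phi^{-1}$. By (a), $g$
is a Schwartz function whose seminorms are bounded independently of $\bu$ and
of the $h_{\alpha j}$. Apply (\ref{poisson}) to $g$ and substitute
$\by=\Phi(\bx)$. The Jacobian cancels, and
\begin{equation}\label{expand}
\mu(f)=\rho\sum_{\bG\in B^*}s_\bG\int f(\bx)Z_\bG(\bx)\dd\bx .
\end{equation}
The series converges absolutely, and uniformly in $\bu$ and the
$h_{\alpha j}$. If $\bG\neq\bo$ and $s_\bG\neq0$, then $\lambda|\bG|>K$. By (b)
the corresponding integral vanishes whenever $f$ has spectrum in
$|\bk|\leq K$. This proves (\ref{sumrule}).

For a potential as in (ii), Eq.~(\ref{sumrule}) says that $\varphi*\mu$ is the
constant $\rho\hat\varphi(\bo)$. Displacing finitely many particles adds to
$\mu$ a finite signed measure $\nu$ of total mass zero and leaves the
self-energies unchanged. The energy changes by
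\[
\int\varphi*\mu\dd\nu+\frac12\int\varphi*\nu\dd\nu
=\int\frac{\hat\varphi\,|\hat\nu|^2}{2(2\pi)^d}\dd\bk\geq0 ,
\]
so $\mu$ is a GSC.

We now make $\Phi$ random. Let $\omega=(\Pi_{\alpha j})$ be a family of
independent Poisson processes of unit intensity in $\R^d$, and let $\bu$ be
uniform in the unit cell and independent of $\omega$. Let
$\xi_{\alpha j}(\bx)$ be 1 if $\Pi_{\alpha j}$ has a point within distance 1 of
$\bx$, and 0 otherwise. Fix nonzero Schwartz functions $\psi_\alpha$ with
spectrum in $D_\alpha$ and $\int|\psi_\alpha|\leq1/2$, and set
\[
h_{\alpha j}=\psi_\alpha*\xi_{\alpha j}.
\]
Every sample satisfies the hypotheses of the lemma.

On the pairs $(\omega,\bu)$ define $T_\by$ by shifting each $\Pi_{\alpha j}$ by
$-\by/\ell_j$ and replacing $\bu$ by $\Phi(\by)$ modulo $B$. The shifts
preserve the law of $\omega$, and for fixed $\omega$ the change of $\bu$ is a
translation of the torus $\R^d/B$. Hence $T_\by$ preserves the probability. By
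(\ref{Phi}) it replaces $\Phi(\bx)$ by $\Phi(\bx+\by)$ modulo $B$, and so it
translates the configuration (\ref{def}). The law of $\mu$ is thus translation
invariant.

By (a) the number of points in a unit cube is uniformly bounded. Since
$\Phi(\bx)-\bx=o(|\bx|)$ uniformly, every sample has density $\rho$, and
$\E\,\#(X\cap Q)=\rho$. Averaging (\ref{expand}) over $\bu$ gives
$\E\mu(f)=\rho\int f$. We have obtained a state of density $\rho$, which is
stealthy up to $K$ by (\ref{var}) and (\ref{sumrule}).

{\em (iii)} Write $h_\alpha,\vartheta_\alpha$ for fields with the common law of
the $h_{\alpha j},\vartheta_{\alpha j}$. We first show that
\begin{equation}\label{gamma}
\gamma_{\alpha m}=\left|\E\,e^{im\vartheta_\alpha(\bo)}\right|<1
\quad\mbox{for all integers }m\neq0 .
\end{equation}
Otherwise $e^{im\vartheta_\alpha(\bo)}$ is almost surely constant. By
translation invariance and continuity, $\vartheta_\alpha(\bx)$ is then almost
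surely independent of $\bx$. Thus $1+\bar h_\alpha=c(1+h_\alpha)$ with $|c|=1$.
The spectra of $\bar h_\alpha$, 1 and $h_\alpha$ lie in disjoint compact sets,
so $h_\alpha=0$. On the other hand,
$\E|h_\alpha(\bo)|^2=(2\pi)^{-d}\int|\hat\psi_\alpha|^2\hat\Gamma\dd\bk$, where
$\Gamma$ is the covariance of $\xi_{\alpha j}$. As $\Gamma$ is continuous,
nonzero and compactly supported, $\hat\Gamma\geq0$ is analytic and vanishes on
no open set. The integral is positive, a contradiction.

We prove (\ref{mix}) on the space of pairs $(\omega,\bu)$, which implies it for
the state. By density in $L^r$ and H\"older's inequality, it suffices to take
\[
F_l=A_l(\omega)\,e^{i\bG_l\cdot\bu},\qquad
\bG_l=\sum_\alpha m_{l\alpha}\bb_\alpha ,
\]
where $|A_l|\leq1$ and $A_l$ depends only on the $\Pi_{\alpha j}$ with
$j\leq j_0$. A finite family of independent Poisson processes is mixing of all
orders, because its restrictions to disjoint regions are independent. This
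settles the case where all $\bG_l$ vanish.

In the remaining case the right side of (\ref{mix}) is zero, and we fix an
$\alpha$ for which some $m_{l\alpha}\neq0$. Under $T_{\by_l}$ the factor
$e^{i\bG_l\cdot\bu}$ becomes $Z_{\bG_l}(\by_l)$. If $\sum_l\bG_l\neq\bo$, the
average over $\bu$ makes the left side of (\ref{mix}) zero. If
$\sum_l\bG_l=\bo$, the terms $\vartheta_{\alpha j}(\bo)$ of (\ref{Z}) cancel.
By independence, the modulus of the left side is then at most
\[
\prod_{j=j_0+1}^{j_0+N}\left|\E\prod_{l=1}^r
e^{im_{l\alpha}\vartheta_\alpha(\by_l/\ell_j)}\right|
\]
for every $N$. For fixed $N$ this tends to
$(\prod_l\gamma_{\alpha m_{l\alpha}})^N$ as the $\by_l$ separate, again by the
mixing of the Poisson process. By (\ref{gamma}) the limit is arbitrarily small
for large $N$. This proves (\ref{mix}).

To find $S$, note that the fields $Z_\bG$ are translation invariant in law and
that different ones are uncorrelated, by the average over $\bu$. Their
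correlation functions $C_\bG(\by)=\E[Z_\bG(\by)\overline{Z_\bG(\bo)}]$ are
\[
C_\bG(\by)=e^{i\bG\cdot\by}\prod_{\alpha,j}\E\,
e^{im_\alpha[\vartheta_\alpha(\by/\ell_j)-\vartheta_\alpha(\bo)]}.
\]
Let $\bG\neq\bo$ and choose $\alpha$ with $m_\alpha\neq0$. The factor with
indices $\alpha,j$ tends to $\gamma_{\alpha m_\alpha}^2<1$ as
$|\by|/\ell_j\to\infty$. There are thus $R$ and $q<1$, depending on $\bG$, such
that its modulus is at most $q$ whenever $|\by|\geq R\ell_j$. At least
$(|\by|/RL)^{1/2}-2$ values of $j$ satisfy this condition, and all other
factors have modulus at most 1. Hence $C_\bG$ decays faster than any power, and
$\hat C_\bG$ is infinitely differentiable. Comparing (\ref{var}) with
(\ref{expand}), and using $C_{-\bG}=\overline{C_\bG}$, we find that $S$ has the
density
\begin{equation}\label{S}
S(\bk)=\rho\sum_{\bG\neq\bo}|s_\bG|^2\,\hat C_\bG(\bk).
\end{equation}
By (b), $C_\bG$ is an average of functions with spectrum in
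$|\bk|\geq\lambda|\bG|$, so $\hat C_\bG$ vanishes for $|\bk|<\lambda|\bG|$. The
sum (\ref{S}) is therefore locally finite, and $S$ is infinitely
differentiable.

{\em (iv)} Let $\phi_\bG$ be the Fourier coefficients of $1_\Omega$, with
$\phi_\bo=\phi$. By (a), for a Schwartz function $f$ and any $B$-periodic $F$,
the modulus of $\int f\,(F\circ\Phi)\dd\bx$ is at most a nonrandom constant
times the $L^2$ norm of $F$ on the unit cell. We may therefore insert the
Fourier series of $1_\Omega$ and obtain
\[
\int_{\Omega'}f\dd\bx=\sum_{\bG\in B^*}\phi_\bG\int fZ_\bG\dd\bx ,
\]
uniformly over the samples. This is (\ref{expand}) with $\phi_\bG$ in place of
$\rho s_\bG$. By (b) the spectrum of $1_{\Omega'}-\phi$ lies in
$|\bk|\geq\lambda K_P>K$. As in (iii), the spectral density is the locally
finite sum $\sum_{\bG\neq\bo}|\phi_\bG|^2\hat C_\bG$. Invariance and mixing are
inherited from $T_\by$.

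{\em (v)} The $E_8$ and Leech lattices have $\chi(B)=\chi_d$, so (ii) and (iii)
give mixing states for all $\chi<\chi_d$. For the converse we use two published
results. Put $r_8=\sqrt2$ and $r_{24}=2$, so that $\chi_d=v_dr_d^d/2d$. First
\cite{Via,CKMRV}, there is a radial Schwartz function $g\geq0$ on $\R^d$ with
$g(\bo)=\hat g(\bo)=1$ and $\hat g(\bk)\leq0$ for $|\bk|\geq2\pi r_d$. Second
(\cite{CCV}, Theorem 1.1 and the remark following its proof), a state of
density 1 with unit charges that is stealthy up to $2\pi r_d$ is a mixture,
over orientations, of uniformly translated copies of the $E_8$ or Leech
lattice.

Take any state achieving $\chi$, and rescale lengths so that $K=2\pi r_d$. Then
$\chi=\chi_d/\rho$. Insert $g$ in (\ref{pair}) and keep only the terms
$\bx'=\bx$ on the left. Since $\hat g\leq0$ on the support of $S$,
\[
\rho^2\geq\E\!\sum_{\bx\in X\cap Q}\!w_\bx^2
=\rho+\E\!\sum_{\bx\in X\cap Q}\!(w_\bx-1)^2 .
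\]
Thus $\rho\geq1$, that is, $\chi\leq\chi_d$. In case of equality all charges
are almost surely 1, and the state is a mixture of translated lattices. If it
were mixing, it would be ergodic and only one lattice would occur. But
translations by vectors of that lattice fix every sample, which contradicts
(\ref{mix}). The theorem is proved.

In summary, once an arbitrarily small polydispersity is admitted, giving up all
translational order costs arbitrarily little stealthiness relative to any
crystal. The balance of equations and unknowns is then no barrier to disorder,
and in dimensions 8 and 24 the range of $\chi$ open to mixing states is known
exactly. Whether strictly identical point particles, or isotropic states, can
be mixing beyond that balance remains open.

\end{document}
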